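\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{parsa}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\x{\times}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\dj{^{*2}_\Delta}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Joins and products of polyhedra that need no extra codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

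\begin{abstract}
Let $\cod P$ be the least codimension of an embedding of a compact polyhedron $P$ in a
Euclidean space. By a theorem of S. Parsa, the inequality $\cod(P*P)\le 2\cod P$ can be strict.
We obtain the extreme form of this phenomenon: for each $c$ there is a compact contractible
polyhedron $P$ with $\cod(P*\dots*P)=\cod(P\x\dots\x P)=c$ for any number of factors.

We also prove that
\begin{itemize}
\item for $\max(a,b)\ge4$, the values of $\cod(P*Q)$ with $\cod P=a$ and $\cod Q=b$ are
precisely the integers from $\max(a,b)$ to $a+b$;
\item for each $n$ some $n$-polyhedron $P$ does not embed in $\R^{2n-1}$, while $P*P$ embeds
in $\R^{\lfloor 10n/3\rfloor+9}$;
\item the $\Z/2$-index of a join can be arbitrarily far below its standard upper bound,
which answers a question of P. Csorba.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}

For a nonempty compact polyhedron $P$ let $e(P)$ be the least $a$ such that $P$ embeds
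topologically in $\R^a$, and let $\cod P=e(P)-\dim P$.
Placing $P$ and $Q$ in skew affine subspaces, we see that
\begin{equation}\label{sub}
\cod(P*Q)\le\cod P+\cod Q.
\end{equation}
Equality holds for the complexes of van Kampen, Flores and Gr\"unbaum \cite{Gr}, and more
generally when both mod $2$ van Kampen obstructions are nonzero \cite{BKK}, \cite{Pa}.
It also holds when $P$ satisfies the metastable dimensional restrictions and $Q$ is the join
$T_j$ of $j$ copies of the $3$-point set (Melikhov--Shchepin \cite{MS}; see also \cite{Me},
\cite{PS}). On the other hand, one dimension can sometimes be saved:

\begin{parsa}[Parsa \cite{Pa}; a geometric proof is due to Melikhov \cite{Me}]
For every $n\ge2$, some compact $n$-polyhedron $P$ satisfies $\cod P=n+1$ and
$\cod(P*P)\le2n+1$.
\end{parsa}

We are not aware of earlier examples showing that the difference between the two sides
of \eqref{sub} is unbounded. Our main result says that further factors need not cost anything.
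We write $P^{*k}$ and $P^k$ for the join and the product of $k$ copies of $P$.

\begin{mainthm}\label{A}
For each $c\ge0$ there exists a compact contractible polyhedron $P$ of dimension at most
$43c+80$ such that
\[\cod P^{*k}=\cod P^k=c\qquad\text{for all }k\ge1.\]
\end{mainthm}

For $c\ge4$ no polyhedron with $\cod P=c$ can do better on joins, by part (b) of the next
theorem. The bound on the dimension has the right order, since $\cod P\le\dim P+1$.

\begin{mainthm}\label{B}
(a) If $a,b,c\ge0$ are integers with $\max(a,b)\le c\le a+b$, then there exist compact
contractible polyhedra $P$ and $Q$ such that
\[\cod P=a,\qquad\cod Q=b,\qquad\cod(P*Q)=\cod(P\x Q)=c.\]
If $a=b$, one can take $P=Q$.

(b) Conversely, if $P$ and $Q$ are compact polyhedra, $a=\cod P$, $b=\cod Q$ and
$\max(a,b)\ge4$, then $\max(a,b)\le\cod(P*Q)\le a+b$.
\end{mainthm}

Part (b) is easy and is included for completeness.
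All embeddings of codimension at least $3$ can be made piecewise linear
(see Theorem \ref{bryant}).

The polyhedra of Theorem \ref{A} are not dimensionally homogeneous. However, almost the same
effect occurs for the joins of two manifolds. Moreover, lowering the ambient dimension in
Parsa's theorem by just one makes room for a saving that is linear in $n$.

\begin{mainthm}\label{C}
(a) For each odd $m\ge1$ there exists a compact connected smooth $(4m+6)$-manifold with
boundary $W$ such that $\cod W\ge2m+1$ and $\cod(W*W)\le2m+2$.

(b) For each $n\ge1$ there exists a compact $n$-polyhedron $P$, non-embeddable in $\R^{2n-1}$,
such that $P*P$ embeds in $\R^{\lfloor10n/3\rfloor+9}$.
\end{mainthm}

\begin{remark}
In (b) one cannot replace $\R^{2n-1}$ by $\R^{2n}$ when $n$ is large. Indeed, if an
$n$-complex $P$, $n\ge3$, does not embed in $\R^{2n}$, then its deleted join has no equivariant
map to $S^{2n}$ \cite[Lemma 4]{PS}. The only obstruction to such a map is a Bockstein image of
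$w_1^{2n}$, so $w_1^{2n}\ne0$. The join formula for the mod $2$ index \cite[Theorem 2.4]{DKV}
then shows that $P*P$ does not embed in $\R^{4n}$.

By Theorem \ref{B}(b), the coefficient $10/3$ cannot be replaced by a number less than $3$.
We have not determined its optimal value.
\end{remark}

For a free $\Z/2$-space $Y$ let $\ind Y$ be the least $a$ such that $Y$ maps equivariantly to
$S^a$. Always $\ind(Y*Y')\le\ind Y+\ind Y'+1$. Csorba found an example where the two sides
differ by $1$ \cite{Cs2}, and asked whether the difference can be arbitrarily large
\cite[\S3.7]{Cs1}. Daneshpajouh \cite{Da} recently settled the analogous question for all
finite groups that are neither cyclic of prime power order nor generalized quaternion, and
recorded the remaining cases, including $\Z/2$, as open.

\begin{maincor}\label{D}
For each $c\ge0$ there exists a finite free $\Z/2$-complex $Y$ such that
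$\ind(Y*Y)=2\ind Y+1-c$.
\end{maincor}

The mechanism behind Parsa's theorem is that an even class of order $2$ has zero cross square.
We apply it not to the obstruction itself, but to a class in $H^2$ which is used to twist
a vector bundle.%
\footnote{For a similar phenomenon in the Lusternik--Schnirelmann category, namely a space with
$\operatorname{cat}(X\x X)=\operatorname{cat}X=2$, see \cite{St}.}
Our lower bounds come from the Haefliger--Hirsch obstruction \cite{HH}, detected by an
integrality argument in the spirit of Atiyah and Hirzebruch \cite{AH}.
The embeddings of joins are constructed directly, since in general they are outside
the metastable range.

\section{Background and three easy lemmas}

We write $\tilde X=X\x X\setminus\Delta_X$ for the deleted product of a space $X$, and $K\dj$
for the simplicial deleted join of a finite complex $K$. Both carry the involution that swaps
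the factors. It is well known that
\begin{equation}\label{std}
\ind\tilde X\le e(X)-1,\qquad\ind K\dj\le e(K),\qquad(K_1*K_2)\dj\cong(K_1)\dj*(K_2)\dj
\end{equation}
(see \cite[Chapter 5]{Ma}). Let $I=[-1,1]$, let $T$ be the triod, that is, the cone $CT_1$,
and let $T_0=\Delta^{-1}=\varnothing$. We will use that $CX\x CY\cong C(X*Y)$ and
$X\x CY\subset X*Y$.

The unit disk and sphere bundles of a Euclidean vector bundle $\eta$ are denoted by $D(\eta)$
and $S(\eta)$. The involution on $S(\eta)$ is antipodal, so that
$\ind S(\eta\oplus\R)\le\ind S(\eta)+1$. A {\it monomorphism} $\eta\to\R^a$ is a continuous map
of the total space which is linear and injective on each fiber.
The tangent bundle of a manifold $W$ is denoted by $\tau_W$.

\begin{theorem}[Bryant \cite{Br}]\label{bryant}
If $a\ge\dim P+3$, then every topological embedding of a polyhedron $P$ in $\R^a$ can be
approximated by PL embeddings.
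\end{theorem}

\begin{lemma}\label{link}
$\cod P\le\max\big(\cod(P*Q),3\big)$.
\end{lemma}

\begin{proof}
Let $q$ be the right hand side. Then $P*Q$ PL embeds in a Euclidean space with codimension $q$.
Triangulate so that the image is a subcomplex, and take a $(\dim Q)$-simplex lying in $Q$.
Its link in $P*Q$ is homeomorphic to $P$, and is a proper subset of its link in the ambient
space, which is a sphere of dimension $\dim P+q$.
\end{proof}

\begin{lemma}\label{local}
Let $Z$ be a compact subset of the interior of a smooth manifold $W$. For all $l,j\ge0$ there
is an equivariant map from $S(\tau_W|_Z\oplus\R^{l+2j})$ to the deleted product of
$W\x I^l\x T^j$.
\end{lemma}

\begin{proof}
Cut $D^2$ into three equal sectors. Let $\rho\colon D^2\to T$ send a point of the $i$th sector
to the point of the $i$th leg whose distance from the center equals the distance from the given
point to the three cuts. Then $\rho(z)\ne\rho(-z)$ for $z\ne0$.
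For a unit vector $w=(v,u,z_1,\dots,z_j)$ put
$f(w)=\big(\exp(\varepsilon v),u,\rho(z_1),\dots,\rho(z_j)\big)$, where $\varepsilon>0$ is small.
The desired map is $w\mapsto\big(f(w),f(-w)\big)$.
\end{proof}

Part (b) of the next lemma is an instance of the constraint method of Gromov \cite{Gro} and
Blagojevi\'c, Frick and Ziegler \cite{BFZ}.

\begin{lemma}\label{deljoin}
Let $K$ be a finite simplicial complex.

(a) There is an equivariant map $\widetilde{K\x I}\to K\dj$.

(b) If $P$ is the $n$-skeleton of $K$ and $S$ is the $(2n+2)$-skeleton of $K\dj$, then
$\ind S\le\ind P\dj+1$.
\end{lemma}

\begin{proof}
(a) Realize $K$ in the standard simplex of $\R^V$, where $V$ is its vertex set, and identify
$K\x I$ with $\{tx\mid x\in K,\ 1\le t\le2\}$. Then $K\dj$ is the set of vectors of
$\ell^1$-norm $1$ whose positive and negative parts are supported on faces of $K$.
The map is $(p,q)\mapsto(p-q)/\|p-q\|_1$.

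(b) An equivariant map $P\dj\to S^a$ extends to an equivariant map $\varphi\colon S\to\R^{a+1}$.
Let $\delta\colon K\to\R$ be the distance to $P$, and let
$\psi\big((1-t)x\oplus tx'\big)=(1-t)\delta(x)-t\delta(x')$.
A simplex of $S$ has at most $2n+3$ vertices, so on $S$ at least one of the two terms is zero.
Hence $\psi|_S$ vanishes only on $P\dj$, and $(\varphi,\psi)$ is an equivariant map
$S\to\R^{a+2}\setminus0$.
\end{proof}

\section{A vector bundle and its square}\label{bundle}

Let $M=S^1\cup_4e^2$ be obtained from the unit disk in $\C$ by identifying $z$ with $iz$ for
$|z|=1$. Let $\alpha\colon M\to S^2=\C P^1$ be the pinch map $M\to M/S^1=S^2$ followed by a map
of degree $2$. If $b$ generates $H^2(S^2)$, then $\alpha^*b=2g$, where $g$ generates
$H^2(M)\simeq\Z/4$. We take $\ell_0=\C\oplus0$ as the basepoint of $\C P^1$.

\begin{lemma}\label{wedge}
$\alpha\x\alpha\colon M\x M\to S^2\x S^2$ is homotopic to a map into $S^2\vee S^2$.
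\end{lemma}

\begin{proof}
The space $S^2\x S^2$ is obtained from the simply connected space $S^2\vee S^2$ by attaching one
$4$-cell, and $\dim M\x M=4$. So the only obstruction is the class
$(\alpha\x\alpha)^*(b\x b)=4(g\x g)$ in $H^4(M\x M)\simeq\Z/4$.
\end{proof}

Fix an odd $m\ge1$. Let $H\subset\C P^1\x\C^2$ and $L\subset\C P^m\x\C^{m+1}$ be the tautological
line bundles, and let $L^\perp$ be the orthogonal complement of $L$. Put
\[\xi_0=(H\otimes L)\oplus L^\perp\ \text{ over }\ \C P^1\x\C P^m,\qquad
\xi=(\alpha\x\id)^*\xi_0\ \text{ over }\ Z=M\x\C P^m.\]
Both the real rank of $\xi$ and the dimension of $Z$ equal $2m+2$.

\begin{proposition}\label{xi}
(a) There is a monomorphism $\xi\to\R^{4m+3}$.

(b) There is a monomorphism $\xi\x\xi\to\R^{6m+6}$ over $Z\x Z$.

(c) $\ind S(\xi\oplus\R^l)\ge4m+2+l$ for all $l\ge0$.
\end{proposition}

\begin{proof}
{\it Proof of (a).} The Stiefel manifold $V_{2m+2}(\R^{4m+3})$ is $2m$-connected and has
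$\pi_{2m+1}\simeq\Z/2$. So there is a single obstruction, which lies in $H^{2m+2}(Z;\Z/2)$.
It is the pullback of the corresponding obstruction for $\xi_0$, and it vanishes because
$\alpha^*b$ is even.

{\it Proof of (b).} The inclusion $H\subset\C^2$ gives a monomorphism
\[(f,f')\colon\xi_0\to(L\oplus L^\perp)\oplus L\to\C^{m+1}\oplus\C^{m+1}.\]
Over $\{\ell_0\}\x\C P^m$ we have $f'=0$, and $f$ is injective on the fibers. Therefore
$(v_1,v_2)\mapsto(fv_1,\,fv_2,\,f'v_1+f'v_2)$ is a monomorphism into $\C^{3m+3}$ of the
restriction of $\xi_0\x\xi_0$ to $(S^2\vee S^2)\x\C P^m\x\C P^m$.
By Lemma \ref{wedge}, $\xi\x\xi$ is isomorphic to a pullback of this restriction.

{\it Proof of (c).} The assertion for $l+1$ implies that for $l$, so we may assume that $l$ is
even. Put $r=m+1+l/2$ and $D=2(r+m)-1=4m+1+l$, and suppose that there is an equivariant map
$S(\xi\oplus\R^l)\to S^D$. The bundle $\xi\oplus\R^l$ is induced via the pinch map from the
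complex bundle
\[\xi'=(H^2\otimes L)\oplus L^\perp\oplus\C^{l/2}\quad\text{of rank $r$ over}\quad
Z'=S^2\x\C P^m.\]

{\it Step 1: there is an equivariant map $S(\xi')\to S^D$.}
Such maps are the sections of a fibration over $S^2$ whose fiber $\mathcal F$ is the space of
equivariant maps $\C P^m\x S^{2r-1}\to S^D$. We are given a section of the pullback of this
fibration to $M$. Over $S^1\subset M$ it is a loop $\zeta$ in $\mathcal F$. Its restriction to
the $2$-cell shows that the boundary map $\pi_2(S^2)\to\pi_1(\mathcal F,\zeta(1))$ takes a
generator to $[\zeta]^4$. So it suffices to check that the order of $\pi_1(\mathcal F)$, with
any basepoint, divides $4$.

Now $\mathcal F$ is the space of sections of an $S^D$-bundle over the closed orientable
$D$-manifold $R=\C P^m\x\R P^{2r-1}$. This bundle is orientable, since $D$ is odd.
By obstruction theory there is an exact sequence
\[H^D\big(R;\pi_{D+1}(S^D)\big)\to\pi_1(\mathcal F)\to H^{D-1}\big(R;\pi_D(S^D)\big).\]
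The left group is $\Z/2$, since $D\ge5$. The right group is $H_1(R)\simeq\Z/2$, since $r\ge2$.

{\it Step 2: there is no such map.}
Otherwise we extend it radially to a proper equivariant map $F\colon\xi'\to\C^{r+m}$, where
$G=\Z/2$ acts on the fibers by the sign representation $\sigma$, and acts trivially on $Z'$.
Let $U$ and $U_0$ be the Thom classes of $\xi'$ and $\C^{r+m}$ in $K_G$-theory with compact
supports. By the Thom isomorphism \cite{Se}, $F^*U_0=uU$ for some
\[u\in K_G(Z')=K(Z')[\sigma]/(\sigma^2-1).\]
Let $u_\pm\in K(Z')$ be the values of $u$ at $\sigma=\pm1$. Then $u_+\equiv u_-\pmod2$.
We compute both values in the torsion free ring
\[K(Z')=\Z[\beta,\gamma]/(\beta^2,\gamma^{m+1}),\qquad\beta=H-1,\quad\gamma=L-1.\]

Restricting to the zero section and setting $\sigma=-1$, we get
$2^{r+m}=u_-\sum_i\Lambda^i\xi'$. Since $\xi'\oplus L\cong(H^2\otimes L)\oplus\C^r$ and
$H^2=1+2\beta$, in $K(Z')\otimes\Q$ we have
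\[\sum_i\Lambda^i\xi'=2^r\,\frac{1+H^2L}{1+L}=2^r\Big(1+2\beta-\frac{2\beta}{2+\gamma}\Big).\]
Hence
\begin{equation}\label{minus}
u_-=2^m-2^{m+1}\beta+\beta\sum_{i=0}^m(-1)^i2^{m-i}\gamma^i\equiv\beta\gamma^m\pmod2.
\end{equation}

Setting $\sigma=1$ amounts to forgetting the action. Let $b=c_1(H)$ and $x=c_1(L)$.
Up to sign, $\ch U_0$ is the generator of $H^{2(r+m)}_c(\C^{r+m};\Z)$, and $\ch U$ is the
cohomological Thom class of $\xi'$ multiplied by $1+\frac12c_1(\xi')+\dots=1+b+\dots$.
So $\ch(u_+)(1+b+\dots)$ is an integral class of degree $2m$, say $px^m+qbx^{m-1}$. Thus
\[\ch u_+=px^m+qbx^{m-1}-pbx^m.\]
Since $\ch\gamma^m=x^m$, $\ch(\beta\gamma^{m-1})=bx^{m-1}+\frac{m-1}2bx^m$ and
$\ch(\beta\gamma^m)=bx^m$, it follows that
\[u_+=p\gamma^m+q\beta\gamma^{m-1}-\Big(p+\frac{m-1}2\,q\Big)\beta\gamma^m.\]
By \eqref{minus}, $p$ and $q$ are even and $p+\frac{m-1}2q$ is odd.
This is impossible, as $m$ is odd.
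\end{proof}

\begin{corollary}\label{lower}
Let $W$ be a compact smooth $h$-manifold containing $Z$ in its interior, and assume that
$\tau_W|_Z$ is stably isomorphic to $\xi$. Then for all $l,j\ge0$
\[\ind S(\tau_W|_Z\oplus\R^l)\ge h+2m+l\quad\text{and}\quad
e(W\x I^l\x T^j)\ge h+2m+1+l+2j.\]
\end{corollary}

\begin{proof}
For large $a$ we have $\tau_W|_Z\oplus\R^{l+a}\cong\xi\oplus\R^{l+a+h-2m-2}$. The sphere bundle
of the latter has index at least $h+2m+l+a$, and deleting the summand $\R^a$ lowers the index
by at most $a$. The second inequality follows from the first, Lemma \ref{local} and \eqref{std}.
\end{proof}

\section{Joins of disk bundles}

Let $\eta$ be a Euclidean vector bundle over a compact polyhedron $B$. Its rank may be different
on different components. Let $\Gamma=B\x[0,\infty)/B\x\{0\}$ be the open cone. We write points
of $\Gamma^k$ as $x=(s_1b_1,\dots,s_kb_k)$, where $s_i\ge0$ and $b_i\in B$ is undefined if
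$s_i=0$. The join $B^{*k}$ is the subset of $\Gamma^k$ given by $\sum s_i=1$.

Let $\eta_i$ be the bundle over the open set $\{s_i>0\}\subset\Gamma^k$ with fiber $\eta_{b_i}$
over $x$. The flow $x\mapsto e^tx$ does not change the points $b_i$. So for a fiberwise linear
map $\Psi_i\colon\eta_i\to\R^a$ one can speak of the derivative
$\dot\Psi_i(x)=\frac d{dt}\Psi_i(e^tx)|_{t=0}$.

To embed $D(\eta)^{*k}$ we would like the fibers $\eta_{b_i}$ to be mapped independently however
small the positive weights $s_i$ are. The following lemma allows us to ignore the small weights.

\begin{lemma}\label{drag}
Let $\Psi_i\colon\eta_i\to\R^a$, $i=1,\dots,k$, be continuous fiberwise linear maps such that
the $\dot\Psi_i$ exist and are continuous. Assume that for some $R>0$ and all $x\in\Gamma^k$
the map
\[\sum_{s_i\ge R}\Psi_i(x)\colon\bigoplus_{s_i\ge R}\eta_{b_i}\to\R^a\]
is injective. Then $D(\eta)^{*k}$ embeds in $B^{*k}\x\R^a$.
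\end{lemma}

\begin{proof}
First we find a continuous $A\colon\Gamma^k\to\End(\R^a)$ such that
\[A(x)\Psi_i(x)=\dot\Psi_i(x)\quad\text{whenever }s_i\ge R.\]
This condition is convex, so by a partition of unity it is enough to satisfy it near a given
point $x_0$. Let $J=\{i\mid s_i(x_0)\ge R\}$. Near $x_0$ the inequality $s_i\ge R$ implies
$i\in J$, and $\Psi_J=\sum_{i\in J}\Psi_i$ remains injective. So there we can take
$A=\dot\Psi_J(\Psi_J^*\Psi_J)^{-1}\Psi_J^*$.

Let $G_x(t)\in GL_a(\R)$ solve the linear equation $G_x'(t)=A(e^tx)G_x(t)$ with $G_x(0)=1$.
It depends continuously on $(x,t)$. If $s_i>0$, then $G_x(t)^{-1}\Psi_i(e^tx)$ has zero
derivative on the ray $e^ts_i\ge R$. Let $\Phi_i(x)$ be its value on this ray.
Then $\Phi_i\colon\eta_i\to\R^a$ is continuous. Taking $t$ so large that $e^ts_i\ge R$ for all
positive $s_i$, we see that $\sum_{s_i>0}\Phi_i(x)$ is injective for each $x$.

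A point of $D(\eta)^{*k}$ consists of an $x\in B^{*k}$ and vectors $v_i\in D(\eta_{b_i})$ for
all $i$ with $s_i>0$. We send it to
\[\Big(x,\ \sum_{s_i>0}\frac{s_i}{1+\|\Phi_i(x)\|}\,\Phi_i(x)v_i\Big).\]
This map is injective. It is continuous, because the $i$th summand has norm at most $s_i$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

Both theorems, as well as Corollary \ref{D}, will be deduced from the following

\begin{proposition}\label{main}
For each $c\ge0$ there exists a compact polyhedron $X$ of dimension at most $43c+79$ such that

(a) $\cod(X^{*k}*T_j*\Delta^i)=c+j$ for all $k\ge1$, $j\ge0$ and $i\ge-1$;

(b) $\ind(X^{*k})\dj=\dim X^{*k}+c$ for all $k\ge1$ and any triangulation of $X$.
\end{proposition}

\begin{proof}
Let $m$ be the odd one of the numbers $c$ and $c+1$. Put
\[w=4m+3-c,\qquad d=4m+5,\qquad N=9(w+c).\]
Note that $w\ge3m+3$. Embed $Z$ in $\R^d$, and let $B_1$ be a compact smooth $d$-manifold which
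is a neighborhood of $Z$ and retracts onto $Z$. Extend $\xi$ over $B_1$ by means of the
retraction. By Proposition \ref{xi}(a,b) there are monomorphisms
\[\iota\colon\xi\to\R^w\oplus\R^c\qquad\text{and}\qquad\mu\colon\xi\x\xi\to\R^w\oplus\R^w.\]
Let $B_2\subset\R^d$ be a $d$-ball disjoint from $B_1$, and let $B=B_1\sqcup B_2$.
Let $\eta$ be the bundle over $B$ which equals $\xi\oplus\R^N$ over $B_1$ and $\R^w\oplus\R^N$
over $B_2$. We set $X=D(\eta)$. Thus $X$ is the disjoint union of a ball of dimension
\[n=d+w+N=44m+35-c\le43c+79\]
and the manifold $W=D(\xi\oplus\R^N)$ of the smaller dimension $h=d+2m+2+N$.

{\it The lower bounds.}
The manifold $W$ satisfies the hypothesis of Corollary \ref{lower}, and $h+2m+1=n+c$.
The polyhedron in (a) has dimension $n+l+j$, where $l=(k-1)(n+1)+i+1$. It contains
$W*\Delta^{l-1}*T_j$, and hence $W\x I^l\x T^j$. So it does not embed in a Euclidean space of
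dimension less than $n+c+l+2j$, and its $\cod$ is at least $c+j$.

Similarly, $X^{*k}\x I$ contains $W\x I^{l+1}$, where now $l=\dim X^{*k}-n$.
By Lemmas \ref{deljoin}(a) and \ref{local} and Corollary \ref{lower},
$\ind(X^{*k})\dj\ge h+2m+l+1=\dim X^{*k}+c$.

{\it The upper bounds.}
We have $\cod T_1=1$ and $\cod\Delta^i=0$ for $i\ge0$. So by \eqref{sub} and \eqref{std} it
suffices to embed $X^{*k}$ in $\R^{k(n+1)-1+c}$. Since $B^{*k}\subset\R^{k(d+1)-1}$, it is enough
to construct maps $\Psi_i$ as in Lemma \ref{drag}, with $a=kw+c+kN$ and $R=k+2$.

The idea is to pair up the factors lying over $B_1$ and to map each pair by $\mu$. At most one
factor is left over, and it uses $\iota$ and the additional space $\R^c$. The pairing has to
change when a weight $s_i$ tends to zero. We let this change travel along the row of factors,
and store the few vectors that it endangers in the summand $\R^N$ of the $i$th factor.

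Fix $x\in\Gamma^k$. A vector of $\eta_{b_i}$ will be written as $(p_i,u_i)\in\xi_{b_i}\oplus\R^N$
if $b_i\in B_1$, and as $(q_i,u_i)\in\R^w\oplus\R^N$ if $b_i\in B_2$. Any of $p_i$, $q_i$, $u_i$
that is not defined by this, in particular for $s_i=0$ or $i=k+1$, is understood to be zero.
For $l=1,\dots,k+1$ let
\[J_l=\{i\mid s_i>l,\ b_i\in B_1\},\qquad\omega_l=\prod_{i=1}^k(s_i-l)^2.\]
A set $J\subset\{1,\dots,k\}$ has a {\it standard matching}: its first element is matched with
the second, the third with the fourth, and so on; if $|J|$ is odd, the last element is matched
with $k+1$.

Suppose that $l$ belongs to a pair $j<j'$ of the standard matching of $J_l$. Consider the vector
$\mu(p_j,p_{j'})$ if $j'\le k$, and the vector $\iota(p_j)$ if $j'=k+1$. Let $\theta_l$ be its
first component if $l=j$, and its second component if $l=j'$. If $l$ belongs to no such pair,
let $\theta_l=0$. Put
\[y_l=q_l+\omega_l\theta_l.\]
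Thus $y_1,\dots,y_k\in\R^w$ and $y_{k+1}\in\R^c$.

Next, let $l^-$ be the greatest element of $J_l$ that is $\le l$, and let $l^+$ be the least one
that is $\ge l$. Put
\[r_l=\big(\iota(p_l),\ \omega_l\,\iota(p_{l^-}),\ \omega_l\,\iota(p_{l^+})\big)\in\R^{3(w+c)},\]
where a term is zero if its index does not exist. Let $\kappa\colon\R\to\R$ be a smooth function
which is positive on $(-\frac32,\frac32)$ and zero elsewhere. For $i=1,\dots,k$ put
\[z_i=u_i+\Big(\sum_{l\equiv\epsilon\bmod3}\kappa(s_i-l)\,r_l\Big)_{\epsilon=0,1,2}\in\R^N.\]
We have defined a linear map $(y_1,\dots,y_{k+1},z_1,\dots,z_k)$ from
$\bigoplus_{s_i>0}\eta_{b_i}$ to $\R^a$. Let $\Psi_i(x)$ be its restriction to the $i$th summand.

The maps $\Psi_i$ and $\dot\Psi_i$ are continuous. Indeed, the only terms in question are those
that depend on some $J_l$, and each of them is $\omega_l$ times a uniformly bounded linear map.
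On the open set $\{\omega_l\ne0\}$ the set $J_l$ is locally constant, so this linear map is
continuous there, and is locally constant along the flow. On the zero set of $\omega_l$ we also
have $\dot\omega_l=0$, so there both the term and its derivative vanish and are continuous.

It remains to check injectivity. Suppose that all the $y_l$ and $z_i$ vanish, and that
$p_i$, $q_i$, $u_i$ are zero whenever $s_i<k+2$. If $|s_i-l|\le1$, then $l$ is the only index in
its residue class with $\kappa(s_i-l)\ne0$. Therefore
\begin{equation}\label{store}
r_l=0\quad\text{whenever}\quad|s_i-l|\le1\ \text{ for some $i$ with }s_i\le k+1.
\end{equation}
Let $s_j\ge k+2$. If $b_j\in B_2$, then $\theta_j=0$, and so $q_j=y_j=0$.
Now let $b_j\in B_1$, and let us show that $p_j=0$. We have $j\in J_j$. Let $j'$ be its partner
in the standard matching of $J_j$, and let $\Sigma$ be the closed interval with endpoints
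$j$ and $j'$. There are three cases.

(1) {\it Some $s_i$ equals $j$.} Then $r_j=0$ by \eqref{store}, so $p_j=0$.

(2) {\it No $s_i$ lies in $\Sigma$.} Then $J_{j'}=J_j$, both $\omega_j$ and $\omega_{j'}$ are
nonzero, and $q_j=q_{j'}=0$. Hence $\theta_j=0$ and $\theta_{j'}=0$. These are the two components
of the value of $\mu$ or $\iota$ on the matched pair. So $p_j=0$.

(3) {\it Some $s_i$ lies in $\Sigma$, but none equals $j$.} Choose such an $s_i$ nearest to $j$.
Let $l$ be the integer nearest to $s_i$ in the interval from $j$ (included) to $s_i$ (excluded).
No weight lies in the closed interval between $j$ and $l$, so $J_l=J_j$ and $\omega_l\ne0$.
Also $l\ne j'$, and $J_j$ has no elements strictly between $j$ and $j'$. Hence $j=l^-$ if $j<j'$,
and $j=l^+$ if $j>j'$. Since $r_l=0$ by \eqref{store}, we get $p_j=0$.

Thus all the $p_i$ and $q_i$ vanish. Then so do all the $r_l$, and $u_i=z_i=0$.
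\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $P=CX$, where $X$ is given by Proposition \ref{main}. Then
$P^{*k}\cong X^{*k}*\Delta^{k-1}$ and $P^k\cong X^{*k}*\Delta^0$, so part (a) of the proposition
applies to both.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (b) follows from \eqref{sub} and Lemma \ref{link}. To prove (a), let $\delta=a+b-c$, so that
$0\le\delta\le\min(a,b)$. Let $X$ be given by Proposition \ref{main} with $\delta$ in place
of $c$. Put $P=C(X*T_{a-\delta})$ and $Q=C(X*T_{b-\delta})$. Then $\cod P=a$ and $\cod Q=b$.
The polyhedra $P\x Q$ and $P*Q$ are homeomorphic to $X^{*2}*T_{a+b-2\delta}*\Delta^i$ with $i=0$
and $i=1$ respectively. So each of them has $\cod$ equal to $\delta+(a+b-2\delta)=c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $Y=X\dj$ and $n=\dim X$. By \eqref{std} and Proposition \ref{main}(b), $\ind Y=n+c$ and
$\ind(Y*Y)=2n+1+c$.
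\end{proof}

\section{Proof of Theorem \ref{C}}

Here we need a more economical thickening of $Z$ than in the previous section.

\begin{proposition}\label{manifold}
For each odd $m\ge1$ and each $h\ge4m+6$ there exists a compact connected smooth $h$-manifold $W$
that satisfies the hypothesis of Corollary \ref{lower} and has $\cod(W*W)\le2m+2$.
\end{proposition}

\begin{proof}
Embed $\C P^m$ smoothly in $V=\R^{4m+2}$. The normal bundle has rank $2m+2$, and the Stiefel
manifold $V_2(\R^{2m+2})$ is $(2m-1)$-connected. So the normal bundle is isomorphic to
$L\oplus\nu$ for some real bundle $\nu$, and the total space of $L\oplus\nu$ can be regarded as
an open subset of $V$. Let $\Omega$ be the total space of
\[(\C^2\otimes L)\oplus\nu\oplus L^\perp=
\big((\ell_0\otimes L)\oplus\nu\big)\oplus\big((\ell_0^\perp\otimes L)\oplus L^\perp\big).\]
The second summand on the right is the trivial bundle with fiber $V'=\C^{m+1}$. So $\Omega$ is an
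open subset of $V\x V'$. For $\ell\in\C P^1$ let
$Y_\ell=D\big((\ell\otimes L)\oplus\nu\big)\subset\Omega$. Then $Y_{\ell_0}\subset V\x0$.
The group $U(2)$ acts on $\Omega$ preserving the norm in the fibers, and $gY_\ell=Y_{g\ell}$.

The formula $z\mapsto\big(z^4,(1-|z|)z\big)$ embeds $M$ in $\R^4$, and hence in $\R^d$, where
$d=h-4m-2\ge4$. Let $B$ be a compact connected smooth $d$-manifold which is a neighborhood of $M$
in $\R^d$ and retracts onto $M$. Extend $\alpha$ over $B$ by the retraction, and let
\[W=\{(b,y)\mid b\in B,\ y\in Y_{\alpha(b)}\}.\]
This is the disk bundle of $(\alpha^*H\otimes L)\oplus\nu$ over $B\x\C P^m$, so it can be given
the structure of a compact connected smooth $h$-manifold. Since $\tau_{\C P^m}\oplus\nu\oplus L$
is trivial, $\tau_{\C P^m}\oplus\nu$ is stably isomorphic to $L^\perp$. Hence $\tau_W|_Z$ is
stably isomorphic to $\xi$.

The map $U(2)\x\C P^1\to\C P^1\x\C P^1$, $(g,\ell)\mapsto(\ell,g\ell)$, is a fibration.
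So Lemma \ref{wedge} yields homotopies $g_1^t,g_2^t\colon B\x B\to U(2)$, $t\in[0,1]$, with
$g_i^0=1$, such that for all $(b_1,b_2)$ at least one of the lines $g_1^1\alpha(b_1)$ and
$g_2^1\alpha(b_2)$ is $\ell_0$. (We suppress the arguments $b_1,b_2$ of $g_i^t$.)
Let $\chi\colon[0,\infty)\to[0,1]$ be a continuous function equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Define a homeomorphism $G_i^t$ of $V\x V'$ by $G_i^t(y)=g_i^{t\chi(|y|)}y$ for
$y\in\Omega$, and by the identity outside $\Omega$. It agrees with $g_i^t$ on each $Y_\ell$.
Both $G_i^t$ and its inverse depend continuously on $(t,b_1,b_2)$, and $G_i^0=\id$.

Let $j_1,j_2\colon V\x V'\to V\x V\x V'$ be given by $j_1(v,v')=(v,0,v')$ and
$j_2(v,v')=(0,v,v')$. We let $G_i^t$ act on $V\x V\x V'$ through the $i$th copy of $V$ and $V'$,
so that $G_i^tj_i=j_iG_i^t$. For a point $(1-s)(b_1,y_1)\oplus s(b_2,y_2)$ of $W*W$ put
\[f=(1-s)\,j_1(g_1^1y_1)+s\,j_2(g_2^1y_2),\qquad
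F=\begin{cases}(G_1^{1-2s})^{-1}(f)&\text{if }s\le\frac12,\\
(G_2^{2s-1})^{-1}(f)&\text{if }s\ge\frac12.\end{cases}\]
For $s=0$ we have $F=j_1(y_1)$, and for $s=1$ we have $F=j_2(y_2)$. So $F$ is a well-defined
continuous map $W*W\to V\x V\x V'$.

For fixed $b_1$, $b_2$ and $0<s<1$, the map $(y_1,y_2)\mapsto f$ is injective. Indeed, one of the
points $g_i^1y_i$, with $i$ depending only on $(b_1,b_2)$, has zero component in $V'$.
Therefore $F$ is injective on each fiber of the projection $W*W\to B*B$.
Thus $W*W$ embeds in $(B*B)\x V\x V\x V'$, and hence in a Euclidean space of dimension
\[(2d+1)+2(4m+2)+(2m+2)=(2h+1)+(2m+2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Part (a) follows from Proposition \ref{manifold} with $h=4m+6$ and Corollary \ref{lower}.

In (b), for $n\le5$ we can take $P=T_{n+1}$, since then $4n+3\le\lfloor10n/3\rfloor+9$.
For $n\ge6$ let $m$ be the greatest odd number with $3m+3\le n$, so that $n\le3m+8$.
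Let $W$ be given by Proposition \ref{manifold} with $h=2n-2m\ge4m+6$. Let $K$ be a triangulation
of $W$, and let $P$ be its $n$-skeleton. Then $P*P\subset W*W$ embeds in a Euclidean space of
dimension
\[2h+2m+3=4n+3-2m\le\frac{10n+25}3<\Big\lfloor\frac{10n}3\Big\rfloor+10.\]

The free $\Z/2$-complex $E=S(\tau_W|_Z\oplus\R)$ has dimension $(2m+2)+h=2n+2$.
By Corollary \ref{lower}, $\ind E\ge h+2m+1=2n+1$. By Lemmas \ref{local} and \ref{deljoin}(a),
$E$ maps equivariantly to $K\dj$. By equivariant cellular approximation, it also maps
equivariantly to the $(2n+2)$-skeleton of $K\dj$. Now Lemma \ref{deljoin}(b) gives
$\ind P\dj\ge2n$. By \eqref{std}, $P$ does not embed in $\R^{2n-1}$.
\end{proof}

\end{document}
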